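\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\frob}{\mathcal{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\bar{t}}
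\newcommand{\Mb}{\overline{M}}

\title{Degree bounds for affine Springer fibers,\\ and the nabla operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Carlsson and Mellit, which presents
the equivariant Borel--Moore homology of an unramified affine Springer fiber
for $GL_n$ inside the nil Hecke algebra, and identifies the Frobenius
character of its positive part with the kernel of $\nabla^k$. We show that
this kernel is determined by two symmetries, two degree inequalities and a
normalization. On homology, the inequalities follow from the action of a
simple reflection on two adjacent cells. The proof uses no combinatorial
formula for $\nabla$, no Hessenberg varieties, and no form of the
Shareshian--Wachs conjecture.
\end{abstract}

\section{Introduction}

Fix integers $n,k\geq 1$, and let $X,Y$ be two alphabets. The operator
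$\nabla$ of \cite{BGHT} scales each modified Macdonald polynomial by a
monomial in $q,t$. Letting it act on $X$, we can record all matrix
coefficients of $\nabla^k$ in degree $n$ by the plethystic expression
\[
\nabla^k e_n\left[\frac{XY}{(1-q)(1-t)}\right].
\]
Carlsson and Mellit \cite{CM21} proved that this is the character of the
homology of an affine Springer fiber, by expanding both objects into the same
combinatorial sum. We will prove their theorem without expanding either one.

\subsection{The affine Springer fiber}

Let $\cK=\C((z))$, let $I$ be the standard Iwahori subgroup, and let
$\cY=GL_n(\cK)/I$ be the space of periodic flags of lattices $V_\bullet$ in
$\cK^n$. Choose distinct complex numbers $c_1,\ldots,c_n$, and put
$\gamma=\diag(c_1,\ldots,c_n)$. The unramified affine Springer fiber of
\cite{GKM04} and its positive part are
\[
\cY_k=\{V_\bullet: z^k\gamma V_a\subset V_a\text{ for all }a\},\qquad
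\cZ_k=\{V_\bullet\in\cY_k:\C[[z]]^n\subset V_n\}.
\]
The diagonal torus $T\subset GL_n$ acts on both. Their fixed points form the
extended affine Weyl group $W=\Z^n\rtimes S_n$ and the monoid
$W_+=\Z_{\geq0}^n\rtimes S_n$ respectively.

Write $S=H_T^*(pt)=\C[x_1,\ldots,x_n]$, and let $F$ be its fraction field.
Localization embeds the equivariant Borel--Moore homology of these spaces in
the skew group algebra $F\cdot W$, where $W$ acts on $F$ through $S_n$. The
image of $H_*^T(\cY)$ is the extended nil Hecke algebra $\BA$, denoted
$\widehat{\BA}_{af}$ in \cite{CM21}. Left and right multiplication by $S_n$
are the \emph{dot} and \emph{star} actions, which the Frobenius character
$\frob_{Y,X}$ records in the alphabets $Y$ and $X$ respectively. The variable
$q$ records the degree in the $x_i$, so that $H_{2d}^T$ has degree $-d$, and
$t$ records the sum of the coordinates in $\Z^n$.

\begin{thma}[Carlsson--Mellit]
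Let $\Delta=\prod_{i<j}(x_i-x_j)$. For all $n,k\geq1$, the following hold.
\begin{enumerate}[(a)]
\item Inside $F\cdot W$, we have
\[
H_*^T(\cY_k)=\BA\cap\Delta^{-k}S\cdot W.
\]
\item The dot and star actions preserve $H_*^T(\cZ_k)$, and
\[
\frob_{Y,X}H_*^T(\cZ_k)=q^{-k\binom n2}\,\omega_X\nabla^k
e_n\left[\frac{XY}{(1-q)(1-t)}\right].
\]
\end{enumerate}
\end{thma}

\subsection{Symmetry and degree bounds}

The proof of part (b) in \cite{CM21} has three substantial inputs. They are
the combinatorial formula for $\nabla^k$ from \cite{CM20}, the Hessenberg
pavings \cite{GKM06} of the parahoric versions of $\cY_k$, and the
Shareshian--Wachs conjecture \cite{SW}, proved in \cite{BC,GP}. Boixeda
Alvarez, Hameister and Ma \cite{BHM} and Kim and Oh \cite{KO} have recently
extended part (b) to rational slopes. They follow the same plan, with cyclic
Hessenberg varieties and a shuffle-type formula in the elliptic Hall algebra.
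In another direction, \cite{Kiv,BL} relate the homology of unramified fibers
to the Procesi bundle on the Hilbert scheme.

Our proof needs none of these results. Part (a) comes from the fact that the
subtorus $\ker(x_i-x_j)$ has a fixed locus of dimension at most $k$ in
$\cY_k$. It implies that the series
\begin{equation}\label{eq:omega}
\Omega=q^{k\binom n2}\,\omega_X\frob_{Y,X}H_*^T(\cZ_k)
\end{equation}
is symmetric in $X,Y$, and also in $q,t$. We then show that the irreducible
representation $\chi_\mu$ can occur in the dot action on the non-equivariant
homology of $\cZ_k$, in bidegree $(a-k\binom n2,\,b)$, only when
\[
a\leq k\,n(\mu'),\qquad b\geq k\,n(\mu).
\]
The symmetries turn each of these inequalities into one in the opposite
direction. Every matrix coefficient of $\Omega$ is thereby confined to a
rectangle of exponents, which is empty on one side of the diagonal and is a
single point on it. Together with the rank of the homology, this determines
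$\Omega$ (Proposition \ref{prop:char}).

Several ingredients have earlier sources. The comparison of leading terms in
part (a), and the differential operators giving the $q,t$ symmetry, are from
\cite{CM21}; there the operators are introduced after the character has been
computed. Recognizing $\nabla^k$ by triangularity and symmetry is the
strategy of \cite{CM20}, and deducing vanishing from an empty range of degrees
is familiar from $K$-theoretic stable bases, see \cite{Neg}. Passing to
subtori of codimension one goes back to \cite{CS}, and was applied to these
fibers in \cite{GKM04}. Lemma \ref{lem:reflection} is an affine, leading-term
analogue of formulas of Cho, Hong and Lee \cite{CHL} for Hessenberg varieties,
and the sign representation is also used to study the dot action in \cite{GP}.
What is new here is the characterization by degree bounds, and the direct
proof of those bounds.

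We take for granted only standard material, stated below: basic facts about
Macdonald polynomials, the Bruhat decomposition and order, the formal
properties of equivariant homology, and the Kostant--Kumar description of
$H_*^T(\cY)$. We do not discuss the conjectures on Tor groups in the last part
of \cite{CM21}.

\section{Notations}

The following symbols keep their meaning throughout. Subscripts of $x$ and
$c$ are read modulo $n$.

\medskip
\begin{tabular}{cl}
$s_i,\ \alpha_i$ & the simple reflection exchanging $i,i+1$, and $x_i-x_{i+1}$\\
$S_\nu$ & the Young subgroup with consecutive blocks of sizes $\nu_1,\nu_2,\ldots$\\
$\chi_\lambda,\ f^\lambda$ & the irreducible $S_n$-module with character $s_\lambda$, and its dimension\\
$n(\lambda)$ & $=\sum_r(r-1)\lambda_r$, so that $n(\lambda')=\sum_r\binom{\lambda_r}2$\\
$\theta_\lambda$ & $=q^{n(\lambda')}t^{n(\lambda)}$, the eigenvalue of $\nabla$\\
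$M$ & $=H_*^T(\cZ_k)$, with complex coefficients\\
$\Mb$ & $=M/(x_1,\ldots,x_n)M$
\end{tabular}

\section{Combinatorial preliminaries}

In this section we characterize $\nabla^k$, and prove two inequalities for
affine permutations.

\subsection{Symmetric functions}

Let $\Lambda^n$ be the space of symmetric functions of degree $n$ over $\Q$.
Brackets denote plethystic substitution, so that $f[-X]=(-1)^n\omega f[X]$
for $f\in\Lambda^n$, and $e_n[XY]=\sum_\mu s_\mu[X]s_{\mu'}[Y]$. All
partitions have size $n$.

Put $\tb=t^{-1}$, and let $P_\lambda$ be the Macdonald polynomial with
parameters $(q,\tb)$. We need the following facts from
\cite[VI, (4.7), (4.13), (4.14), (6.19)]{Mac}.
\begin{enumerate}[(P1)]
\item The difference $P_\lambda-s_\lambda$ is a combination of the $s_\nu$
with $\nu<\lambda$ in dominance order. Its coefficients specialize to zero at
$\tb=q$.
\item With $a(s),l(s)$ denoting the arm and leg of a box $s$, we have
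\[
h_n\left[XY\frac{1-\tb}{1-q}\right]=\sum_\lambda b_\lambda P_\lambda[X]P_\lambda[Y],
\qquad
b_\lambda=\prod_{s\in\lambda}\frac{1-q^{a(s)}\tb^{\,l(s)+1}}{1-q^{a(s)+1}\tb^{\,l(s)}}.
\]
\end{enumerate}

\begin{lem}\label{lem:norms}
If $b_\lambda/b_\mu\in\Q$, then $\lambda=\mu$.
\end{lem}

\begin{proof}
Both are power series in $q,\tb$ with constant term $1$, so $b_\lambda=b_\mu$.
The exponents in a product $\prod(1-q^i\tb^{\,j})^{m_{ij}}$ are determined by
the product, and for $b_\lambda$ they satisfy
$\sum m_{ij}q^i\tb^{\,j}=(\tb-q)\sum_s q^{a(s)}\tb^{\,l(s)}$. Hence
$b_\lambda$ determines the number of boxes with arm $a$, which is
$\lambda'_{a+1}$.
\end{proof}

\subsection{The nabla operator}

The modified Macdonald polynomial
$\tilde H_\lambda=t^{n(\lambda)}J_\lambda[X/(1-\tb);q,\tb]$ is a scalar
multiple of $P_\lambda[X/(t-1)]$. The definition of $\nabla$ therefore reads
\begin{equation}\label{eq:nabla}
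\nabla P_\lambda\left[\frac X{t-1}\right]=\theta_\lambda\,P_\lambda\left[\frac X{t-1}\right].
\end{equation}

\begin{prop}\label{prop:char}
Let $\Omega[X,Y]$ be any element of $(\Lambda^n\otimes\Lambda^n)[[q,t]]$, and
write
\[
\Omega[X,Y(1-q)]=\sum_\mu G_\mu[X;q,t]\,s_\mu[Y].
\]
Suppose that
\begin{enumerate}[(i)]
\item $\Omega$ is invariant under $X\leftrightarrow Y$, and under
$q\leftrightarrow t$;
\item every monomial $q^at^b$ in $G_\mu$ has $a\leq k\,n(\mu')$ and
$b\geq k\,n(\mu)$;
\item $\sum_\mu f^\mu G_\mu[X;1,t]=p_1[X]^n/(1-t)^n$.
\end{enumerate}
Then $\Omega=\nabla^ke_n\left[\frac{XY}{(1-q)(1-t)}\right]$.
\end{prop}

\begin{proof}
Define $K_{\lambda\mu}\in\Q[[q,t]]$ by
$G_\mu[X(1-t)]=\sum_\lambda K_{\lambda\mu}s_{\lambda'}[X]$, and let $L$ be the
operator $Ls_\mu=\sum_\lambda K_{\lambda\mu}s_\lambda$, acting on $X$. Then
\begin{equation}\label{eq:kernel}
\Omega[X(t-1),Y(q-1)]=\sum_{\lambda,\mu}K_{\lambda\mu}\,s_\lambda[X]s_{\mu'}[Y]=L\,e_n[XY].
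\end{equation}
By \eqref{eq:nabla}, it is enough to show that
$LP_\lambda=\theta_\lambda^kP_\lambda$.

We first prove that $L$ is triangular. The substitution $X\mapsto X(1-t)$ has
coefficients in $\Q[t]$, so $K_{\lambda\mu}$ satisfies the bounds in (ii). By
(i) we have $K_{\lambda\mu}(q,t)=K_{\mu'\lambda'}(t,q)$. Every monomial
$q^at^b$ in $K_{\lambda\mu}$ therefore satisfies
\begin{equation}\label{eq:rectangle}
k\,n(\lambda')\leq a\leq k\,n(\mu'),\qquad k\,n(\mu)\leq b\leq k\,n(\lambda).
\end{equation}
In particular $K_{\lambda\mu}$ is a polynomial, and we may work over
$\Q(q,t)$. Put $\kappa(\lambda)=n(\lambda')-n(\lambda)$. If
$\kappa(\lambda)>\kappa(\mu)$, then \eqref{eq:rectangle} gives
$K_{\lambda\mu}=0$. If $\kappa(\lambda)=\kappa(\mu)$, it forces equality in
all four places, so that
\begin{equation}\label{eq:block}
K_{\lambda\mu}\in\Q\,\theta_\lambda^k\cap\Q\,\theta_\mu^k .
\end{equation}
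Now write $LP_\mu=\sum_\lambda L_{\lambda\mu}P_\lambda$. Since $\kappa$ is
strictly increasing in dominance order, (P1) shows that
$L_{\lambda\mu}=K_{\lambda\mu}$ whenever $\kappa(\lambda)\geq\kappa(\mu)$.

Next we prove that $(L_{\lambda\mu})$ is diagonal. Substituting
$Y\mapsto Y(t-1)/(q-1)$ in \eqref{eq:kernel} and using (P2), we get
\[
\Omega[X(t-1),Y(t-1)]=(-t)^n\sum_{\lambda,\mu}L_{\lambda\mu}b_\mu\,P_\lambda[X]P_\mu[Y].
\]
The left side is symmetric in $X,Y$, so
$L_{\lambda\mu}b_\mu=L_{\mu\lambda}b_\lambda$. Suppose that
$L_{\lambda\mu}\neq0$. Then $L_{\mu\lambda}\neq0$ too, so
$\kappa(\lambda)=\kappa(\mu)$. By \eqref{eq:block} the ratio
$b_\lambda/b_\mu=K_{\lambda\mu}/K_{\mu\lambda}$ lies in $\Q$, and Lemma
\ref{lem:norms} gives $\lambda=\mu$. Thus
$LP_\lambda=d_\lambda\theta_\lambda^kP_\lambda$ with $d_\lambda\in\Q$.

Finally, $P_\lambda$ becomes $s_\lambda$ at $qt=1$, so
$K_{\lambda\mu}(q,q^{-1})=\delta_{\lambda\mu}d_\lambda q^{k\kappa(\lambda)}$.
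Condition (iii) says that $\sum_\mu K_{\lambda\mu}(1,t)f^\mu=f^\lambda$.
Comparing the two at $q=t=1$ gives $d_\lambda=1$.
\end{proof}

\begin{example}
For $n=2$ and $k=1$, with the partitions in the order $(2),(1,1)$, the matrix
belonging to $\nabla$ is
\[
(K_{\lambda\mu})=\begin{pmatrix}q&0\\1-qt&t\end{pmatrix}.
\]
The rectangle \eqref{eq:rectangle} is empty for the upper right entry, and is
the unit square for the lower left one.
\end{example}

\subsection{Affine permutations}\label{sec:affperm}

We view $W$ as the group of bijections $w:\Z\to\Z$ with $w(a+n)=w(a)+n$. It
contains the rotation $\rho(a)=a+1$, and the translations $y_i$, which add $n$
to the integers congruent to $i$ and fix the others. Each element is uniquely
$w=y_1^{m_1}\cdots y_n^{m_n}\sigma$ with $\sigma\in S_n$, and then
\begin{equation}\label{eq:winv}
w^{-1}(i)=\sigma^{-1}(i)-nm_i\qquad(1\leq i\leq n).
\end{equation}
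We put $|w|=\sum m_i$. The monoid $W_+$ is given by $m_i\geq0$ for all $i$.

By an \emph{inversion} of $w$ we mean a pair of integers $a<b$, up to
simultaneous translation by $n$, whose \emph{height} $w^{-1}(a)-w^{-1}(b)$ is
positive. Then $a\not\equiv b \pmod n$, so the height is not a multiple of
$n$. We call the inversion \emph{short} if its height is less than $kn$. The
length $\ell(w)$ is the number of inversions, and $s_iw<w$ in the Bruhat order
exactly when $(i,i+1)$ is one of them. We will use the lifting property
\cite[Proposition 2.2.7]{BB}:
\begin{equation}\label{eq:lifting}
u\leq w,\ \ s_iw<w\quad\Longrightarrow\quad s_iu\leq w,\ \ \min(u,s_iu)\leq s_iw.
\end{equation}

Fix $1\leq i<j\leq n$, and let $\delta=w^{-1}(j)-w^{-1}(i)$. The pairs $a<b$
with residues $\{i,j\}$ are $(i,j+rn)$ for $r\geq0$, of height $-\delta-rn$,
and $(j,i+rn)$ for $r\geq1$, of height $\delta-rn$. So the number of
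inversions among them is
\[
\ell_{ij}(w)=\left|\left\lfloor\frac{w^{-1}(j)-w^{-1}(i)}n\right\rfloor\right|,
\]
and $\min(k,\ell_{ij}(w))$ of these are short. Let $\eps_w^\infty$ be the
product of $x_a-x_b$ over all inversions, and let $\eps_w$ be the product over
the short ones. The count just made shows that, up to a scalar,
\begin{equation}\label{eq:gcd}
\eps_w=\gcd(\eps_w^\infty,\Delta^k).
\end{equation}
As in \cite{CM21}, set
\[
\dinv_k(w)=k\binom n2-\deg\eps_w=\sum_{i<j}\max(k-\ell_{ij}(w),0).
\]
If $v<w=s_iv$, then the inversions of $w$ are $(i,i+1)$ together with the
images under $s_i$ of the inversions of $v$, which keep their heights. Hence
\begin{equation}\label{eq:step}
\eps_w=\begin{cases}\alpha_i\,s_i(\eps_v)&\text{if the inversion $(i,i+1)$ of $w$ is short},\\
s_i(\eps_v)&\text{otherwise.}\end{cases}
\end{equation}

The next definition is a form of the non-attacking condition for the
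chromatic symmetric functions in \cite{CM20}.

\begin{defn}
An element $w\in W_+$ is \emph{$\nu$-sparse} if $w^{-1}(i+1)-w^{-1}(i)>kn$
for every $s_i\in S_\nu$.
\end{defn}

\begin{lem}\label{lem:sparse}
If $w$ is $\nu$-sparse, then $\dinv_k(w)\leq k\,n(\nu)$ and
$|w|\geq k\,n(\nu')$.
\end{lem}

\begin{proof}
By \eqref{eq:winv} we have $m_i\geq m_{i+1}+k$ within each block of $\nu$, so
$|w|\geq k\sum_r\binom{\nu_r}2=k\,n(\nu')$.

Pairs $i<j$ in the same block have $\ell_{ij}\geq k$, and contribute nothing
to $\dinv_k$. Now fix $j$, and let $i$ run through one earlier block. The
integers $p_i=\lfloor(w^{-1}(j)-w^{-1}(i))/n\rfloor$ differ pairwise by at
least $k$. So at most two of them satisfy $|p_i|<k$, and if two do, their
absolute values add up to at least $k$. Hence
$\sum_i\max(k-|p_i|,0)\leq k$. Summing over $j$ and over the earlier blocks
gives $\dinv_k(w)\leq k\sum_r(r-1)\nu_r$.
\end{proof}

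\section{Cells and equivariant homology}

We recall how a paving gives a triangular basis of homology, and then apply
this to $\cY$ and $\cY_k$.

\subsection{General setup}\label{sec:setup}

Suppose a torus $T$ acts on an ind-variety $\cX=\bigsqcup_wC_w$. Here $w$ runs
through a poset in which each element has finitely many elements below it,
and the union over any finite lower set is a closed projective subvariety.
Suppose also that each $C_w$ is equivariantly isomorphic to a representation
of $T$, and that the product $\eu(C_w)\in S=H_T^*(pt)$ of its weights is
nonzero. The homology of $\cX$ is the direct limit over finite lower sets.

The module $H_*^T(C_w)$ is free on the fundamental class, and a
subrepresentation $C'$ has class $\eu(C_w/C')[C_w]$. Since all degrees are
even, the long exact sequences of Borel--Moore homology break into short ones.
This gives the following, see \cite{Bri} and \cite[Proposition 2.1]{Gra}.
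\begin{enumerate}[(H1)]
\item The classes $[\overline{C_w}]$ form an $S$-basis of $H_*^T(\cX)$. Those
indexed by a lower set form a basis of the homology of the corresponding union
of cells.
\item For a subrepresentation $C'\subset C_w$, we have
\[
[\overline{C'}]\in\eu(C_w/C')[\overline{C_w}]+\sum_{v<w}S\,[\overline{C_v}].
\]
\end{enumerate}
Denote the class of the fixed point of $C_w$ simply by $w$. Taking $C'=0$ in
(H2), we see that these classes form a basis of $F\otimes_SH_*^T(\cX)$, and
that
\begin{equation}\label{eq:leading}
[\overline{C_w}]\in\eu(C_w)^{-1}w+\sum_{v<w}F\,v,
\end{equation}
where all denominators are products of weights of cells. The words
\emph{coefficient} and \emph{support} will refer to this fixed point basis.
By triangularity we have:
\begin{enumerate}[(H3)]
\item[(H3)] An element of $H_*^T(\cX)$ supported on a lower set $Q$ is an
$S$-combination of the $[\overline{C_v}]$ with $v\in Q$. Its coefficient at a
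maximal element $w$ of $Q$ lies in $\eu(C_w)^{-1}S$.
\end{enumerate}

\subsection{The affine flag variety and the nil Hecke algebra}

Extend the standard basis of $\cK^n$ by $\be_{a+n}=z^{-1}\be_a$. The flag
$V_\bullet(w)=wI$ has $V_a(w)$ spanned over $\C[[z]]$ by the $\be_{w(b)}$ with
$b\leq a$. Let $\fu_w$ be the space of $\cK$-linear operators
$\eta\be_b=\sum_a\eta_{ab}\be_a$ for which $\eta_{ab}\in\C$ vanishes unless
$(a,b)$ is an inversion of $w$. It is a nilpotent algebra, and the Bruhat
decomposition says that $g\mapsto gwI$ identifies $1+\fu_w$ with the Schubert
cell $IwI/I$. Thus Section \ref{sec:setup} applies to $\cY$, and
$\eu(IwI/I)=\eps_w^\infty$. The condition $\C[[z]]^n\subset V_n$ is closed and
$I$-invariant, and it holds for $V_\bullet(w)$ exactly when $w\in W_+$. So
$W_+$ is a lower set, and this condition cuts out the union of its cells.

The extended nil Hecke algebra $\BA\subset F\cdot W$ is generated by $S$, $W$
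and
\[
A_i=\alpha_i^{-1}(1-s_i)\qquad(1\leq i<n).
\]
For $n>1$ it also contains $A_0=\rho^{-1}A_1\rho$. We use the theorem of
Kostant and Kumar, see \cite{KK} and \cite[Chapter 11]{Kum}, with the loop
rotation parameter set to zero. For reduced expressions
$w=s_{i_1}\cdots s_{i_l}\rho^d$, the elements $A_{i_1}\cdots A_{i_l}\rho^d$
form a left $S$-basis of $\BA$, and up to sign they are the classes of the
Schubert varieties. In other words, $H_*^T(\cY)=\BA$.

\subsection{The unramified affine Springer fiber}

The following paving is a special case of \cite{GKM06}. We include a proof,
since we need the weights.

\begin{lem}\label{lem:paving}
The intersection $C_w=\cY_k\cap IwI/I$ is $T$-equivariantly isomorphic to the
representation with weights $x_a-x_b$, where $(a,b)$ runs through the short
inversions of $w$.
\end{lem}

\begin{proof}
For $g\in1+\fu_w$, write $g^{-1}\gamma g=\gamma+\eta$. Then $\eta\in\fu_w$,
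and
\[
(c_a-c_b)g_{ab}=\eta_{ab}+\sum_{a<p<b}g_{ap}\eta_{pb}.
\]
Since $c_a\neq c_b$ for every inversion, these equations can be solved for $g$
by induction on $b-a$. So $g\mapsto\eta$ is an equivariant isomorphism
$1+\fu_w\to\fu_w$. The point $gwI$ lies in $\cY_k$ exactly when $z^k\eta$
preserves $V_\bullet(w)$, that is, when $\eta_{ab}=0$ for
$w^{-1}(a-kn)>w^{-1}(b)$. The remaining coordinates are those of the short
inversions.
\end{proof}

From now on $C_w$ denotes this cell, and $B_w=[\overline{C_w}]$. The $B_w$
form an $S$-basis of $H_*^T(\cY_k)\subset\BA$, and those with $w\in W_+$ form
a basis of $M$. The element $B_w$ has leading term $\eps_w^{-1}w$, and it is
homogeneous of bidegree
\begin{equation}\label{eq:bidegree}
\left(\dinv_k(w)-k\tbinom n2,\ |w|\right).
\end{equation}

\section{Homology and the nabla operator}

This section contains the proof of Theorem A. We establish part (a), and then
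check the hypotheses of Proposition \ref{prop:char} for the series $\Omega$
defined in \eqref{eq:omega}.

\subsection{The presentation in the nil Hecke algebra}

\begin{lem}\label{lem:poles}
We have $B_w\in\Delta^{-k}S\cdot W$ for every $w\in W$.
\end{lem}

\begin{proof}
By \eqref{eq:leading}, the coefficients of $B_w$ have poles only along the
roots $\alpha=x_i-x_j$. Fix a root, and let $T'=\ker\alpha\subset T$. The
fixed locus $\cY_k^{T'}$ is paved by the subspaces $C_v^{T'}$, of dimensions
$d_v=\min(k,\ell_{ij}(v))\leq k$. Let $B'_v\in H_*^T(\cY_k)$ be the class of
the closure of $C_v^{T'}$. We can compute its coefficients by applying Section
\ref{sec:setup} to the action of the one-dimensional torus $T/T'$ on
$\cY_k^{T'}$. They are homogeneous elements of $\C(\alpha)$ of degree $-d_v$,
and hence constant multiples of $\alpha^{-d_v}$.

By (H2), the matrix expressing the $B'_v$ in terms of the $B_v$ is triangular
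over $S$, with diagonal entries prime to $\alpha$. It is therefore invertible
over the local ring $S_{(\alpha)}$, so $B_w$ has poles of order at most $k$
along $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem A(a)]
The lemma gives one inclusion. Conversely, let
$f\in\BA\cap\Delta^{-k}S\cdot W$ be supported on a finite lower set $Q$, and
let $w$ be maximal in $Q$. By (H3) for $\cY$ and \eqref{eq:gcd}, the
coefficient of $f$ at $w$ lies in
\[
(\eps_w^\infty)^{-1}S\cap\Delta^{-k}S=\eps_w^{-1}S.
\]
Subtracting an $S$-multiple of $B_w$ leaves an element supported on
$Q\setminus\{w\}$, and we conclude by induction on the size of $Q$.
\end{proof}

It follows that $H_*^T(\cY_k)$ is stable under left and right multiplication
by $W$. Using (H3) we also obtain
\begin{equation}\label{eq:M}
M=\BA\cap\Delta^{-k}S\cdot W_+,
\end{equation}
which is stable under both actions of $S_n$.

\subsection{The symmetries}

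We identify $F\cdot W$ with $F[y_1^{\pm1},\ldots,y_n^{\pm1}]\rtimes S_n$, so
that $S\cdot W_+=\C[\mathbf x,\mathbf y]\rtimes S_n$. The second half of the
next proof is the argument of \cite[Theorem 6.2]{CM21}.

\begin{prop}\label{prop:symmetry}
The series $\Omega$ lies in $(\Lambda^n\otimes\Lambda^n)[[q,t]]$. It is
invariant under $X\leftrightarrow Y$, and under $q\leftrightarrow t$.
\end{prop}

\begin{proof}
Consider the anti-involution of $F\cdot W$ which fixes all $x_i,y_i$ and
sends $\sigma\in S_n$ to $\sgn(\sigma)\sigma^{-1}$. It sends $A_i$ to
$(1+s_i)\alpha_i^{-1}=A_i$, so by \eqref{eq:M} it preserves $M$. It respects
the bigrading, and exchanges the two actions of $S_n$ while twisting each by
the sign. Thus exchanging $X,Y$ in $\frob_{Y,X}M$ has the same effect as
applying $\omega_X\omega_Y$, which is the first symmetry.

Next, $\Omega=\omega_X\omega_Y^k\,\frob_{Y,X}(\Delta^kM)$, and
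\[
\Delta^kM=\Delta^k\BA\cap\bigl(\C[\mathbf x,\mathbf y]\rtimes S_n\bigr).
\]
In particular $\Omega$ is a power series. The derivations
$D=\sum y_i\,\partial/\partial x_i$ and $E=\sum x_i\,\partial/\partial y_i$
commute with $S_n$, so they extend to derivations of $F\cdot W$ which kill
$S_n$. The elements $r_{ij}=(y_i-y_j)/(x_i-x_j)$ lie in $\BA$, since they are
$S_n$-conjugates of $r_{12}=A_1y_1-y_2A_1$. We have
\[
D(A_i)=-r_{i,i+1}A_i,\qquad D(\Delta^k)=k\Delta^k\sum_{i<j}r_{ij},\qquad
E(A_i)=E(\Delta^k)=0.
\]
So $D$ and $E$ send the generators of $\BA$ into $\BA$, and they preserve
$\Delta^k\BA$. They also act locally nilpotently on
$\C[\mathbf x,\mathbf y]\rtimes S_n$. Therefore $\Delta^kM$ is preserved by
$\exp(E)\exp(-D)\exp(E)$, which is the substitution $x_i\mapsto-y_i$,
$y_i\mapsto x_i$. This automorphism commutes with both actions of $S_n$ and
exchanges the two gradings.
\end{proof}

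\subsection{The degree bounds}

The main step is the following statement, which involves only the dot action.

\begin{prop}\label{prop:bounds}
If $\chi_\mu$ occurs in the dot action on $\Mb$ in bidegree
$(a-k\binom n2,\,b)$, then $a\leq k\,n(\mu')$ and $b\geq k\,n(\mu)$.
\end{prop}

We first compute the leading terms of the action of a simple reflection.

\begin{lem}\label{lem:reflection}
Let $1\leq i<n$ and $v<w=s_iv$. Write $\equiv$ for congruence modulo the
$S$-span of the $B_u$ with $u<w$ and $u\neq v$.
\begin{enumerate}[(1)]
\item If the inversion $(i,i+1)$ of $w$ is not short, then
$s_iB_v\equiv B_w+fB_v$ for some $f\in S$.
\item If it is short, then $s_iB_w\equiv B_w$ and
$s_iB_v\equiv B_v+\alpha_iB_w$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $s_iB_v$ and $s_iB_w$ lie in $H_*^T(\cY_k)$, and by
\eqref{eq:lifting} they are supported on $\{u\leq w\}$. By (H3) they are
$S$-combinations of the $B_u$ with $u\leq w$. Since $w$ covers $v$, two such
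combinations are congruent exactly when their coefficients at $v$ and $w$
agree. The coefficients of $s_iB_v$ at $v$ and $w$ are $0$ and
$s_i(\eps_v)^{-1}$, so (1) follows from \eqref{eq:step}.

In case (2) we have $\eps_w=\alpha_is_i(\eps_v)$, so the $q$-degree of $B_v$
is greater than that of $B_w$. Homogeneity then gives $s_iB_w\equiv cB_w$ for
a constant $c$. The element $A_iB_w\in\BA$ is supported on $\{u\leq w\}$, so
by (H3) for $\cY$ its coefficient at $w$ satisfies
\[
\frac{1-c}{\alpha_i\eps_w}\in(\eps_w^\infty)^{-1}S.
\]
Among the inversions of $w$ with residues $\{i,i+1\}$, the pair $(i,i+1)$ has
the greatest height, so all of them are short. Hence $\alpha_i$ divides
$\eps_w$ and $\eps_w^\infty$ to the same order, which forces $c=1$.

Now $s_iB_w\equiv B_w$ shows that the coefficient of $B_w$ at $v$ is
$s_i(\eps_w)^{-1}=-(\alpha_i\eps_v)^{-1}$. So the coefficients of
$B_v+\alpha_iB_w$ at $v$ and $w$ are $0$ and $s_i(\eps_v)^{-1}$, the same as
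for $s_iB_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Let $\nu=\mu'$, and consider the largest quotient of $\Mb$ on which $S_\nu$
acts by the sign,
\[
N=\Mb\Big/\sum_{s_i\in S_\nu}(1+s_i)\Mb.
\]
The restriction of $\chi_\mu$ to $S_\nu$ contains the sign representation,
because $\langle s_\mu,e_{\mu'}\rangle=1$. So $N$ is nonzero in the given
bidegree. It is spanned over $\C$ by the images $\bar B_w$ of the $B_w$, for
$w\in W_+$. We claim that the $\nu$-sparse $w$ suffice. The proposition then
follows from \eqref{eq:bidegree} and Lemma \ref{lem:sparse}.

Let $N_{<l}$ be the span of the $\bar B_u$ with $\ell(u)<l$. By induction on
length, it is enough to show that $\bar B_u\in N_{<\ell(u)}$ whenever
$u\in W_+$ is not $\nu$-sparse. There are two ways to fail to be sparse.

First, suppose that $w\in W_+$ has $v=s_iw<w$ for some $s_i\in S_\nu$. By
Lemma \ref{lem:reflection}, one of $(1+s_i)B_v$ and $\frac12(1+s_i)B_w$ equals
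$B_w$ plus an $S$-combination of the $B_u$ with $u<w$. Both vanish in $N$, so
$\bar B_w\in N_{<\ell(w)}$.

Second, suppose that $v\in W_+$ has $0<v^{-1}(i+1)-v^{-1}(i)<kn$ for some
$s_i\in S_\nu$. Then $w=s_iv$ is as in Lemma \ref{lem:reflection}(2), and
\[
(1+s_i)B_v\equiv2B_v+\alpha_iB_w.
\]
The left side and $\alpha_iB_w$ both vanish in $N$. So $\bar B_v$ is a
combination of the $\bar B_u$ with $u<w$ and $u\neq v$. If such a $u$ has
$s_iu>u$, then $u<v$ by \eqref{eq:lifting}. If it has $s_iu<u$, then
$\bar B_u\in N_{<\ell(u)}$ by the first case, and $\ell(u)\leq\ell(v)$. Either
way $\bar B_u\in N_{<\ell(v)}$, and hence $\bar B_v\in N_{<\ell(v)}$.
\end{proof}

\subsection{The Frobenius character}

\begin{proof}[Proof of Theorem A(b)]
We check the three conditions of Proposition \ref{prop:char} for $\Omega$.
Condition (i) is Proposition \ref{prop:symmetry}.

Choose a bigraded $S_n\times S_n$-stable complement to $(x_1,\ldots,x_n)M$ in
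$M$. Since $M$ is free over $S$, of finite rank in each $t$-degree, this gives
an isomorphism $M\cong S\otimes\Mb$. The dot action permutes the $x_i$ in the
first factor, and the star action fixes them. Tensoring with $S$ acts on
characters by $Y\mapsto Y/(1-q)$, so
\[
\Omega[X,Y(1-q)]=q^{k\binom n2}\,\omega_X\frob_{Y,X}\Mb.
\]
Condition (ii) is now Proposition \ref{prop:bounds}.

The left side of (iii) is $\omega$ applied to the character of the star action
on $\Mb$, graded by $t$ alone. We may compute it after extending scalars to
$F$, where $F\otimes_\C\Mb\cong F\otimes_SM=F\cdot W_+$. This has one copy of
the regular representation for each monomial in $y_1,\ldots,y_n$. Its
character is therefore $p_1^n/(1-t)^n$, which is fixed by $\omega$. This
proves (iii), and with it the theorem.
\end{proof}

\appendix
\section{Partial flag varieties}

The version of Theorem A stated as \cite[Theorem 5.1]{CM21} includes a
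comparison with partial flags. We did not need it, but it follows quickly from
what we have proved. For a nonempty $J\subset\{0,\ldots,n-1\}$, let $W_J$ be
the finite group generated by the $s_i$ with $i\notin J$. Let $\cY_k^J$ be the
space of partial flags $(V_a)_{a\in J+n\Z}$ preserved by $z^k\gamma$.

\begin{prop}
The pushforward $H_*^T(\cY_k)\to H_*^T(\cY_k^J)$ restricts to an isomorphism
on the invariants of the right action of $W_J$.
\end{prop}

\begin{proof}
Cut $\Z$ into blocks after each element of $J+n\Z$. Let $w$ be minimal in
$wW_J$, so that $w$ is increasing on blocks, and $IwI/I$ projects
isomorphically to a Schubert cell of the partial flag variety. In the
coordinates of Lemma \ref{lem:paving}, the partial flag lies in $\cY_k^J$
exactly when $\eta_{ab}=0$ whenever $w^{-1}(a-kn)$ is in a later block than
$w^{-1}(b)$. Since $a-kn<b$ and $w$ is increasing on blocks, this happens
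exactly when $w^{-1}(a-kn)>w^{-1}(b)$. So these $C_w$ project isomorphically
onto the cells of a paving of $\cY_k^J$, and the pushforward is surjective by
(H1). In the fixed point bases it is the projection
$F\cdot W\to F\cdot(W/W_J)$. This map is injective on invariants, and is
unchanged by first averaging over $W_J$, an operation which preserves
$H_*^T(\cY_k)$.
\end{proof}

\end{document}
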